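\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Center of mass and equations of motion]{Center of mass and the Einstein-Infeld-Hoffmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

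\begin{abstract}
We prove that the centers of mass of $N$ small bodies in general relativity obey the Einstein-Infeld-Hoffmann equations, with an explicit error, and that the metric between the bodies is the first post-Newtonian metric. We assume the vacuum equations and bounds of the type mass/distance outside $N$ slowly moving tubes. Nothing is assumed about the inside of the tubes, and no expansion of the metric is assumed.
\end{abstract}
\maketitle

\S{\bf 1.} Let $(M^3,g)$ be an asymptotically flat manifold, with $g_{ij}=\delta_{ij}+h_{ij}$ in a chart at infinity. For a coordinate ball $B$ with Euclidean outward normal $n$, let
\be\label{eq-CS}
\begin{split}
\fm(B)&=\frac1{16\pi}\int_{\p B}(g_{ij,i}-g_{ii,j})n^j,\\
\mathbf c^k(B)&=\frac1{16\pi \fm(B)}\int_{\p B}\left[x^k(g_{ij,i}-g_{ii,j})n^j-(h_{ik}n^i-h_{ii}n^k)\right].
\end{split}
\ee
Along concentric balls of growing radius, $\fm(B)$ tends to the ADM mass. The limit of $\mathbf c(B)$, when there is one, is the Hamiltonian center of mass in the form used by Corvino-Schoen \cite{CS}. For asymptotically Schwarzschild metrics it agrees with the center of Huisken-Yau \cite{HY}, see Huang \cite{Hu}. Chan-Tam \cite{CT} showed that for these metrics the limit exists exactly when the first moment of the scalar curvature converges, and that $\mathbf c(B)$ can oscillate forever even if the scalar curvature is nonnegative. See also \cite{CN} and the survey \cite{CM}.

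A center of mass is useful because it obeys a law of motion in which the structure of the body does not appear. For an isolated system as a whole this law is uniform motion, see \cite{CSak}. The harder case is that of several bodies, with the integrals \eqref{eq-CS} taken around one of them. Let $m_a$, $z_a$, $v_a$ be the masses, positions and velocities, in units with $G=c=1$. Let $r_{ab}=|z_a-z_b|$, $n_{ab}=(z_a-z_b)/r_{ab}$ and $V_a=\sum_{b\ne a}m_b/r_{ab}$. The expected law is the Euler-Lagrange system of
\be\label{eq-L}
\begin{split}
\cL={}&\sum_a m_a\Big(\frac{|v_a|^2}2+\frac{|v_a|^4}8\Big)\\
&+\frac12\sum_{a\ne b}\frac{m_am_b}{r_{ab}}\Big(1+3|v_a|^2-\frac72v_a\cdot v_b-\frac12(n_{ab}\cdot v_a)(n_{ab}\cdot v_b)-V_a\Big),
\end{split}
\ee
see \cite[\S106]{LL}. These equations go back to Lorentz and Droste. In 1938 Einstein-Infeld-Hoffmann \cite{EIH} argued, by means of surface integrals, that they follow from the vacuum field equations alone. They should therefore hold for all small bodies, however strong their internal gravity. The examples in \cite{CT} indicate why this is delicate. Without a parity condition, $\mathbf c(B)$ can drift by an amount comparable to the mass as the radius varies, and this is also the size of the relativistic correction to one orbit.

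The argument of \cite{EIH} has been developed by D'Eath \cite{DE}, Damour \cite{Da}, Thorne-Hartle \cite{TH}, Futamase-Itoh \cite{FI} and Racine-Flanagan \cite{RF}, among others. These works start from an assumed expansion of the metric. The closest to ours is \cite{RF}, where the post-Newtonian field equations are assumed between the bodies, and where it is pointed out (section I.D) that this assumption is not derived. On the rigorous side, the Newtonian limit and post-Newtonian expansions have been justified for weakly gravitating matter by Rendall \cite{Re} and Oliynyk \cite{Ol}. Geodesic motion of one small body in a background spacetime was proved in various settings in \cite{EG,St,GW,Ya}, and Hintz \cite{Hi} constructed vacuum spacetimes in which a small black hole follows a given geodesic. We know of no earlier theorem which derives \eqref{eq-L} from the exact field equations for strongly gravitating bodies of comparable masses. See \cite{KT} for a mathematical discussion of \cite{EIH}.

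In this note we prove such a theorem. Fix $N\ge1$, $\Lambda\ge100$ and $\frac12<\alpha<1$. Consider a family of spacetimes indexed by a set of numbers $\e>0$ accumulating at $0$. No continuity in $\e$ is required. The masses will be of order $\e$ and the mutual distances of order $1$. Let
$$
R=\e^\alpha,\qquad L=\e^{-\frac12},\qquad \theta=R/L .
$$
Here $R$ bounds the size of the bodies, and $L$ is the order of an orbital period. For each $\e$ we are given an interval $I$ and curves $c_a:I\to\R^3$, $1\le a\le N$. Let
$$
\rho(t,x)=R+\min_a|x-c_a(t)|.
$$
We write $F\lesssim w$ if for every $\kappa>0$ there is $C$ independent of $\e$ with $|F|\le C\e^{-\kappa}w$. We write $F=O_*(w)$ if $\p^kF\lesssim w\rho^{-k}$ for each $k\ge0$, where $\p$ is any derivative in $t$ or $x$. For functions of $t$ alone, $\rho$ is replaced by $1$ in this definition. The Minkowski metric is denoted by $\eta$.

\begin{thm}\label{t-main}
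Suppose that:
\begin{enumerate}
\item[(i)] $|c_a|\le\Lambda$, $|c_a-c_b|\ge1$ for $a\ne b$, and $c_a$ has Lipschitz constant at most $\Lambda/L$.
\item[(ii)] On $\{t\in I,\ |x|<L,\ \min_a|x-c_a(t)|>R\}$, $g$ is a smooth Lorentzian metric with $\operatorname{Ric}(g)=0$ and $g-\eta=O_*(\e/\rho)$.
\item[(iii)] The mass integral $\fm_a(t)$ in \eqref{eq-CS}, over the sphere $|x-c_a(t)|=\frac14$ in the slice of time $t$, satisfies $\e/\Lambda\le|\fm_a|\le\Lambda\e$.
\end{enumerate}
Let $I'=\{t:[t-20L,t+20L]\subset I\}$. Then for small $\e$ there are smooth functions $m_a,u:I'\to\R$ and $z_a,\bb:I'\to\R^3$, with $v_a=\dot z_a$ and
$$
m_a-\fm_a\lesssim\e^2,\quad z_a-c_a\lesssim R,\quad |v_a|\le C/L,\quad u\lesssim\e^{\frac32},\quad \bb\lesssim\e^2,
$$
such that the following hold.
\begin{enumerate}
\item[(a)] $\dot m_a=O_*(\e\theta/L)$, and
\be\label{eq-EIH}
\frac d{dt}\frac{\p\cL}{\p v_a}-\frac{\p\cL}{\p z_a}=m_a\bb+O_*(\e^2\theta).
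\ee
\item[(b)] After a change of coordinates which moves points by $O_*(\e)$, on $\{t\in I',\ \Lambda^{-1}\le\rho\le\Lambda\}$ we have
\be\label{eq-form}
g=-e^{-2U}dt^2+e^{2U}\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
\ee
with $U=U^1+O_*(\e\theta)$, $\beta=\beta^1+O_*(\e R)$ and $\gamma=\delta+O_*(\e R)$. Here
\be\label{eq-model}
U^1=\sum_a\frac{\mu_a}{r_a}+u+\bb\cdot x,\qquad
\beta^1=-\sum_a\frac{\mu_a}{2r_a}\big(7v_a+(n_a\cdot v_a)n_a\big),
\ee
$r_a=|x-z_a|$, $n_a=(x-z_a)/r_a$ and $\mu_a=m_a(1+\frac32|v_a|^2-V_a)$.
\end{enumerate}
\end{thm}

In \eqref{eq-EIH} the Newtonian terms have order $\e^2$, the relativistic terms have order $\e^3$, and $\e^2\theta=\e^{\frac52+\alpha}=o(\e^3)$. For bodies of size $O(\e)$, such as black holes, $\alpha$ can be taken arbitrarily close to $1$. The acceleration $\bb$ is the same for all bodies. It has to be allowed, because (ii) does not prevent the coordinates from accelerating at this rate. The interval $I$ can be arbitrarily long, and in \S6 we deduce the advance of the periastron of a binary in the original coordinates.

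\begin{remark}
(i) The tubes may contain any matter, topology or singularity. There is no energy, parity or gauge condition, and time derivatives of $g$ are not assumed to be smaller than space derivatives. Assumption (ii) resembles the uniformity condition of Gralla-Wald \cite{GW}, without their smooth dependence on the parameters. It does exclude radiation whose wavelength is much shorter than the distance to the bodies.

(ii) The formal theory \cite{TH,RF} predicts that the exponents cannot be improved. A quadrupole moment $\e R^2$ feels a force of order $\e^2R^2$, which is $\e^3$ if $\alpha=\frac12$. A spin $\e R$ feels a force of order $\e^2\theta$.

(iii) The theorem is about all solutions which satisfy the bounds, and it is not an existence theorem. Exact examples are given in \S6, but we do not construct solutions with several positive masses.
\end{remark}

We describe the proof. After the tubes are filled in arbitrarily, the metric is a retarded integral plus a gauge term. One cannot simply pass to harmonic coordinates, because short gauge waves created near the bodies would destroy the derivative bounds far from them. We estimate the retarded integral only in weak norms, remove only the regular part of the gauge term, and recover the derivatives by interpolation (\S2, \S3). Virial identities then give $U$ to the next order (\S4). The equations of motion come from the time derivatives of the integrals \eqref{eq-CS} (\S5).

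\vskip .3cm

\S{\bf 2.} From now on $\e$ is small and $|x|\le 3L$. Each construction below at time $t$ uses only times within a few multiples of $L$ from $t$, less than $20L$ in total, so we will not mention the time interval again. An estimate holds \emph{for $\rho\sim1$} if it holds on $\{\lambda^{-1}\le\rho\le\lambda\}$ for each fixed $\lambda$. We will often use
$$
\e\le R\le L^{-1}=\e^{\frac12},\qquad R^2\le\theta,\qquad \e^{\frac32}\le\theta,\qquad \e R=\theta/L .
$$

A \emph{weight} is a finite sum of products of powers of $\e$ and $\rho$. For $p\in\R^4$ let $B_p$ be the Euclidean ball with center $p$ and radius $\rho(p)/10$. On $B_p$, $\rho$ is comparable to $\rho(p)$. For a distribution $F$ and a weight $w$, we write $F=W(w)$ if there is $l$ such that the $H^{-l}$ norm of $F$ on $B_p$, computed after dilating $B_p$ to the unit ball, is $\lesssim w(p)$ uniformly in $p$. This holds if the mean of $|F|$ over $B_p$ is $\lesssim w(p)$. If $F=W(w)$, then $\p F=W(w/\rho)$. We call $F$ \emph{tame} if $F=O_*(\e^{-M})$ for some $M$.

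\begin{lma}\label{l-interp}
If $F$ is tame and $F=W(w)$, then $F=O_*(w)$.
\end{lma}
\begin{proof}
Dilate $B_p$ to the unit ball and let $\varphi$ be a cutoff function equal to $1$ near the center. For $j<k$ and $\lambda=(j+l)/(k+l)$,
$$
\|\varphi F\|_{H^j}\le\|\varphi F\|_{H^{-l}}^{1-\lambda}\|\varphi F\|_{H^k}^\lambda\lesssim w\,(\e^{M}w)^{-\lambda}.
$$
Since $w$ is bounded below by a power of $\e$, and $\lambda\to0$ as $k\to\infty$, the left side is $\lesssim w$. Now use the Sobolev inequality.
\end{proof}

For a one-form $\xi$, let $(\cD\xi)_{\mu\nu}=\p_\mu\xi_\nu+\p_\nu\xi_\mu$.

\begin{lma}\label{l-gauge}
Let $\xi\lesssim\e$ be a smooth one-form and let $w$ be a weight with $w\rho\le C\e$. Suppose that on each $B_p$ there is a tame tensor $F_p$ with $\cD\xi-F_p=W(w)$, the bounds being uniform in $p$. Then there is a one-form $\xi'=O_*(\e)$ with $\xi-\xi'=W(w\rho)$.
\end{lma}
\begin{proof}
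Let $(\mathcal BF)_\nu=\sum_\mu(\p_\mu F_{\mu\nu}-\frac12\p_\nu F_{\mu\mu})$. Then $\mathcal B\cD=\Delta_4$, the Euclidean Laplacian of $\R^4$. Let $\varphi$ be a standard cutoff function in $B_p$ which equals $1$ on $\frac12B_p$, and let $\zeta_p=\Delta_4^{-1}\mathcal B(\varphi(\cD\xi-F_p))$. Then $\zeta_p=W(w\rho)$ on $B_p$. On $\frac12B_p$ we have $\xi-\zeta_p=W(\e)$ and $\Delta_4(\xi-\zeta_p)=\mathcal BF_p$. By interior regularity, $\xi-\zeta_p$ is tame on $\frac14B_p$.

Take a Whitney partition of unity $\varphi_i=O_*(1)$ subordinate to balls $\frac14B_{p_i}$ with bounded overlap, and let $\xi'=\sum\varphi_i(\xi-\zeta_{p_i})$. Then $\xi-\xi'=\sum\varphi_i\zeta_{p_i}=W(w\rho)$. Since $\xi'$ is tame and $W(\e)$, Lemma \ref{l-interp} gives $\xi'=O_*(\e)$.
\end{proof}

For $F$ supported in $|x|\le2L$, the retarded integral is
$$
\cR F(t,x)=\int_{\R^3}\frac{F(t-|x-x'|,x')}{|x-x'|}\,dx'.
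$$
It commutes with derivatives, and $\cR\Box F=-4\pi F$. We call a function $s$ \emph{slow} if $\p^ks\lesssim\e^{\frac32}L^{-k}$ for each $k\ge0$. If $F=O_*(\e L^{-3})$ is supported in $L/4\le|x|\le2L$, then $\cR F$ is slow.

\begin{lma}\label{l-ret}
Let $z(t)$ be a curve with $|z|\le2\Lambda$, $v=\dot z=O(1/L)$ and $\dot v\lesssim\e$. Let $y=x-z(t)$, $r=|y|$, $n=y/r$, and let $\delta_z$ be the Dirac measure at $z(t)$ in each slice.
\begin{enumerate}
\item[(a)] $|\cR(\mu\delta_z)|\le C\sup|\mu|/r$ for any function $\mu(t)$. If $|F|\le\bar F(r)$, then
$$|\cR F|\le C\int_{\R^3}\frac{\bar F(|y'|)}{\max(r,|y'|)}\,dy'.$$
\item[(b)] Suppose $|F|\le\bar F(r)$ and $F$ is supported in $r\le1$. Let $F_0=\int F\,dx$, $F_j=\int y^jF\,dx$, and suppose $\int r^l\bar F(r)\,dy\lesssim M_l$, where $M_l$ is a power of $\e$. Then for $l=1$ and $l=2$ respectively,
\begin{align*}
\cR F&=\cR(F_0\delta_z)+W(M_1\rho^{-2}),\\
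\cR F&=\cR(F_0\delta_z)-\p_j\cR(F_j\delta_z)+W(M_2\rho^{-3}).
\end{align*}
\item[(c)] If $\mu\lesssim\e$ and $\dot\mu\lesssim\e^2$, then there is $Y\lesssim\e^2(1+r)$ with
$$
\cR(\mu\delta_z)=\frac\mu r-\dot\mu-\p_t\Big(\frac12\mu\,n\cdot v+Y\Big)=\frac\mu r+W\big(\e^2(1+\rho^{-1})\big).
$$
\end{enumerate}
\end{lma}
\begin{proof}
For $F=\mu\delta_z$ and $0\le\lambda\le1$,
\be\label{eq-LW}
\int F(t-\lambda|x-x'|,x')\,dx'=\frac{\mu}{1-\lambda\,n\cdot v}\Big|_{t'},\qquad t'=t-\lambda|x-z(t')|.
\ee
Moreover $\cR F$ is this quantity for $\lambda=1$, divided by $|x-z(t')|$. Since $|x-z(t')|$ is comparable to $r$, the first part of (a) follows. A general $F$ is a superposition of point sources on the curves $z+y'$, with strengths at most $\bar F(|y'|)$. The second part then follows from Newton's theorem on spherical shells.

For (b), expand $\delta_{z+y'}$ in $y'$ by Taylor's formula. The remainder of order $l$ in $F$ is a sum of $l$-th derivatives of superpositions of point sources on the curves $z+\lambda y'$, $0\le\lambda\le1$, with strengths at most $C|y'|^l\bar F(|y'|)$. As in (a), the retarded integrals of these superpositions are $\lesssim M_l/r$. Finally, $1/r=W(1/\rho)$.

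For (c), replace the retardation $|x-x'|$ in $\cR F$ by $\lambda|x-x'|$. At $\lambda=0$ we get $\mu/r$, and the derivative in $\lambda$ is $-\p_t$ of \eqref{eq-LW}. Between $t'$ and $t$, the quantities $\mu$, $v$, $n$ change by $\lesssim\e^2r$, $\e r$, $1/L$ respectively. So \eqref{eq-LW} differs from $\mu(1+\lambda n\cdot v)$ at time $t$ by $\lesssim\e^2(1+r)$. Integration in $\lambda$ gives the first equality. The second holds because $\p_t(\mu\,n\cdot v)\lesssim\e^2(1+1/r)$.
\end{proof}

We also note that for any function $F(t)$,
\be\label{eq-dot}
\cR(\dot F\delta_z)=\p_t\cR(F\delta_z)+\p_j\cR(Fv^j\delta_z).
\ee

Finally, fix a smooth function $\omega$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes beyond $\Lambda^{-3}$. Let
$$
\cI F(t)=\int_0^\infty\omega\Big(\frac{t'}L\Big)F(t-t')\,dt',\qquad
\cA F(t)=-\frac1L\int_0^\infty\omega'\Big(\frac{t'}L\Big)F(t-t')\,dt'.
$$
These operators commute with derivatives, and
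\be\label{eq-IA}
\p_t\cI=1-\cA .
\ee
The kernels of $\cI$, $\cA$ and $\p_t\cA$ have $L^1$ norms $O(L)$, $O(1)$ and $O(1/L)$.

\vskip .3cm

\S{\bf 3.} In this section we find the metric to first order. Multiply $g-\eta$ by a cutoff function which is $O_*(1)$, vanishes where $\rho\le3R$ or $|x|\ge\frac34L$, and equals $1$ where $\rho\ge5R$ and $|x|\le\frac12L$. Call the product $h$, and replace $g$ by $\eta+h$. This metric is defined for all $x$, and the true inside of the tubes plays no further role.

Let $8\pi T[h]$ be the linearization of the Einstein tensor at $\eta$, and let $\tau=T[h]$. Then $\p_\nu\tau^{\mu\nu}=0$, and $T[\cD\xi]=0$ for any $\xi$. Moreover $\tau^{0i}$ is a spatial divergence, and
\be\label{eq-t00}
16\pi\tau^{00}=h_{ij,ij}-h_{ii,jj}.
\ee
Hence $\fm(B)=\int_B\tau^{00}$ and $\fm(B)\mathbf c(B)=\int_Bx\,\tau^{00}$. This is the identity behind \cite[Theorem 1]{CT}. By (ii) and the vacuum equations,
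\be\label{eq-tau}
\tau=\begin{cases}
O_*(\e R\rho^{-4})&\text{for } |x|\le L/3,\\
O_*(\e^2\rho^{-4})&\text{for } |x|\le L/3,\ \rho\ge6R,\\
O_*(\e L^{-3})&\text{for } |x|\ge L/4.
\end{cases}
\ee

Fix a smooth function $\chi(r)$ which equals $1$ for $r\le\frac18$ and $0$ for $r\ge\frac14$, and satisfies $\int\chi'r^{-1}dr=\int\chi'r^{-2}dr=0$. It is not monotone. With $\chi=\chi(|y|)$ we have
\be\label{eq-kill}
\int_{\R^3}F(y)\nabla\chi\,dy=0\quad\text{if $F$ is homogeneous of degree $-3$ or $-4$.}
\ee
This will remove the self-interaction of a body. Given a smooth curve $z=z_a$ close to $c_a$, we use the notation $v,y,r,n$ of Lemma \ref{l-ret}, and we drop the index $a$ when it is fixed. Let
$$
E=\int\chi\tau^{00}dx,\qquad D^i=\int\chi y^i\tau^{00}dx,\qquad P^i=\int\chi\tau^{0i}dx.
$$
Since $\tau$ is divergence free,
\be\label{eq-balance}
\begin{split}
\dot E&=\int(\tau^{0j}-v^j\tau^{00})\p_j\chi,\qquad
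\dot P^i=\int(\tau^{ij}-v^j\tau^{0i})\p_j\chi,\\
\dot D^i&=P^i-Ev^i+\int y^i(\tau^{0j}-v^j\tau^{00})\p_j\chi.
\end{split}
\ee

First let $z$ be a mollification of $c_a$ on the unit time scale. By \eqref{eq-tau} and \eqref{eq-balance}, we have $E-\fm_a\lesssim\e^2$, $\dot E,\dot P=O_*(\e^2)$ and $D,P=O_*(\e)$. So by (iii) the curve $z^0_a=z+D/E$ is defined, and $E\dot z_a^0=P+O_*(\e^2)$. Hence $\ddot z_a^0=O_*(\e)$. Also $E(z_a^0-c_a)=\int\chi(x-c_a)\tau^{00}\lesssim\e R$, so $z_a^0-c_a\lesssim R$. Comparing $\dot z_a^0$ with a difference quotient over unit time, and using (i) and $\alpha>\frac12$, we get $\dot z_a^0=O(1/L)$.

Call curves $z_a$ \emph{admissible} if $z_a-z_a^0=O_*(\e)$. From now on $z_a$ is admissible and $\chi$ is centered at it. Then Lemma \ref{l-ret} applies, and $\rho\lesssim R+r_a$. Since $\tau=O_*(\e^2)$ where the old and new cutoff functions differ,
\be\label{eq-adm}
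E-\fm_a\lesssim\e^2,\qquad \dot E,\ \dot P,\ D,\ P-Ev=O_*(\e^2).
\ee

Any metric close to $\eta$ can be written uniquely in the form \eqref{eq-form}. We define $\tilde h$ by
$$
\tilde h_{00}=2U,\qquad\tilde h_{0i}=\beta^i,\qquad\tilde h_{ij}=2U\delta_{ij}+\gamma_{ij}-\delta_{ij}.
$$
It agrees with $g-\eta$ up to quadratic terms. Let $w=\e R(1+\rho^{-2})$. Note that $w\rho\le C\e$.

\begin{prop}\label{p-first}
After a change of coordinates by $O_*(\e)$, we have $g-\eta=O_*(\e/\rho)$ on $|x|\le L$, and there
\be\label{eq-first}
U-\sum_a\frac{E_a}{r_a},\qquad \beta+4\sum_a\frac{E_av_a}{r_a},\qquad\gamma-\delta
\ee
are each the sum of a slow term and a term $W(w)$. Moreover $T[\tilde h]$ extends from $|x|\le L$ to a divergence free tensor supported in $|x|\le2L$, again denoted by $\tau$, which satisfies \eqref{eq-tau} and \eqref{eq-adm}. With $\sigma=\tau^{00}+\tau^{jj}$,
\be\label{eq-U}
U=\cR\sigma+\p_tW(\e R)\quad\text{for }\rho\sim1.
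\ee
\end{prop}
\begin{proof}
The linearized Ricci tensor is $\frac12(-\Box h+\cD\Gamma)$, where $\Gamma_\nu=\p^\mu h_{\mu\nu}-\frac12\p_\nu\tr_\eta h$. Applying $\cR$, we get
\be\label{eq-split}
h=\cS[h]+\cD\xi[h],\qquad \cS[h]=4\cR\Big(\tau-\frac12\eta\tr_\eta\tau\Big),\qquad \xi[h]=-\frac1{4\pi}\cR\Gamma,
\ee
with the indices of $\tau$ lowered. Since $\Gamma\lesssim\e\rho^{-2}$, Lemma \ref{l-ret}(a) gives $\xi[h]\lesssim\e$.

Write $1=\sum\chi_a+\chi_0+\chi_\infty$, where $\chi_\infty$ is a function of $x/L$ which vanishes for $|x|\le L/4$ and equals $1$ for $|x|\ge L/3$. By \eqref{eq-tau}, $\cR(\chi_\infty\tau)$ is slow and $\cR(\chi_0\tau)\lesssim\e^2$. By Lemma \ref{l-ret}(b) with $M_1=\e R$, we may replace $\chi_a\tau$ by $(\int\chi_a\tau)\delta_{z_a}$, with an error $W(w)$ in the retarded integral. Now
$$
\int\chi\tau^{ij}=\frac d{dt}\int\chi y^j\tau^{0i}+v^jP^i+O_*(\e^2),
$$
where $\int\chi y^j\tau^{0i}\lesssim\e R$ and $v^jP^i\lesssim\e^2$. Hence $\cR(\chi\tau^{ij})=W(w)$, by \eqref{eq-dot}. By Lemma \ref{l-ret}(c) and \eqref{eq-adm},
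$$
\cR(\chi\tau^{00})=E/r+W(w),\qquad\cR(\chi\tau^{0i})=Ev^i/r+W(w).
$$

On a ball $B_p$ we modify these main terms as follows. Replace $r$ by $(r^2+R^2)^{\frac12}$, freeze $E$ and $v$ at the time of $p$, and replace $z$ by its tangent line at that time. The first step makes an error $W(\e R\rho^{-2})$, and the others make errors $\lesssim\e^2$. The result is tame. So Lemma \ref{l-gauge} applies to $\xi[h]$ and gives a one-form $\xi'$. Pull back $g$ by the map $x^\mu\mapsto x^\mu-\xi'^\mu$. It is a diffeomorphism onto its image, because $\p\xi'\lesssim\e/R=\e^{1-\alpha}$. For the new metric,
$$
\tilde h=h-\cD\xi'+q,\qquad q=O_*(\e^2\rho^{-2}).
$$
Thus $\tilde h=\cS[h]+W(w)$, which proves the statement about \eqref{eq-first}.

Cut off $q$ in $L\le|x|\le2L$, and let $T[h+q]$ be the new $\tau$. It satisfies \eqref{eq-tau}. By \eqref{eq-t00} and the divergence form of $\tau^{0i}$, the quantities $E$, $D$, $P$ change by integrals over the support of $\nabla\chi$, which are $O_*(\e^2)$. So \eqref{eq-adm} and the statement about \eqref{eq-first} still hold. Apply \eqref{eq-split} to $h+q$ and take the $00$ component:
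$$
U=\cR\sigma+\p_t\big(\xi[h]-\xi'+\xi[q]\big)_0 .
$$
For $\rho\sim1$ we have $\xi[h]-\xi'=W(\e R)$, and $\xi[q]\lesssim\e^2$ by Lemma \ref{l-ret}(a). This gives \eqref{eq-U}.
\end{proof}

\vskip .3cm

\S{\bf 4.} Next we use the nonlinear terms of the Einstein equations. The exponential variables in \eqref{eq-form} follow Blanchet-Damour \cite{BD}. In the next two displays, indices, traces and $\nabla$ refer to $\gamma$, and $G_\gamma$ is its Einstein tensor. Let $D_t=\p_t-\operatorname{Lie}_\beta$, and
$$
K_{ij}=\frac12D_t\gamma_{ij}+(D_tU)\gamma_{ij},\qquad \Pi^{ij}=\sqrt\gamma\,e^{4U}(K^{ij}-\gamma^{ij}\tr K).
$$
By the $3+1$ decomposition \cite{ADM} and the conformal change formula for scalar curvature, the Einstein-Hilbert density of \eqref{eq-form} is $\sqrt\gamma(\operatorname{Scal}_\gamma-2|dU|^2)+\Pi\cdot K$, up to a divergence. Write the first variation of its integral as $-16\pi\int(\Sigma\,\delta U+J_i\,\delta\beta^i+\frac12\Theta^{ij}\delta\gamma_{ij})$. Then, with $\Pi$ treated as a density,
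\be\label{eq-EL}
\begin{split}
4\pi\Sigma={}&-\sqrt\gamma\,\Delta_\gamma U+\frac12D_t\tr\Pi-\Pi\cdot K,\\
8\pi J_i={}&-\nabla_j\Pi^j_i+(\tr\Pi)\nabla_iU,\\
8\pi\Theta^{ij}={}&D_t\Pi^{ij}+\sqrt\gamma\,\big(G_\gamma^{ij}-2\nabla^iU\nabla^jU+|dU|^2\gamma^{ij}\big)\\
&-2(D_tU)\Pi^{ij}+2\Pi^{ik}K_k^j-\frac12(\Pi\cdot K)\gamma^{ij}.
\end{split}
\ee
These vanish in vacuum, and their linear parts are $\sigma$, $\tau^{0i}$ and $\tau^{ij}$.

Let $w_1=\e R\rho^{-2}+\e^{\frac32}(1+\rho^{-1})$. By Proposition \ref{p-first} and Lemma \ref{l-interp},
$$
\beta,\ \gamma-\delta=O_*(w_1),\qquad\p_tU=O_*(w_1/\rho).
$$
Every nonlinear term of $\Sigma$ and $J$ contains one of these three quantities or a derivative of one. So the nonlinear parts of $\Sigma$ and $J$ are $O_*(\e w_1\rho^{-3})$. For $|x|\le L/3$, $\Sigma$ itself is $O_*(\e R^{-3})$ and is supported in $\rho\le6R$. Hence
\be\label{eq-sigma}
\sigma\lesssim\e R^2\rho^{-5}+\e^{\frac52}(\rho^{-4}+\rho^{-3})\quad\text{for }|x|\le L/3.
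\ee
In particular $\int r^2|\chi\sigma|\lesssim\e\theta$. This is the reason why the structure of the bodies does not matter.

From now on $\nabla$, $\Delta$ and $\dv$ are Euclidean. Let
$$
e=\frac1{8\pi}|\nabla U|^2,\qquad S_0^{ij}=\frac1{4\pi}\Big(\p_iU\p_jU-\frac12|\nabla U|^2\delta_{ij}\Big),
$$
so that $\tr S_0=-e$. In this section we evaluate these two expressions at $U^0=\sum E_b/r_b$. For $\rho\sim1$ we have $U-U^0=O_*(\e^{\frac32})$, and \eqref{eq-EL} gives
\be\label{eq-crude}
\sigma,\quad\tau^{0i},\quad \tau^{ij}-S_0^{ij},\quad\tau^{00}-e\ =\ O_*(\e^{\frac52}).
\ee

Fix $a$. If $Q$ is a quadratic expression in fields to which each body contributes a term, we denote by $Q'$ what remains after deleting the part quadratic in the contribution of body $a$. On the support of $\chi$, each term of $Q'$ has at most one singular factor, so $Q'$ is a distribution there. Define
\be\label{eq-center}
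\cE=\int\chi(\tau^{00}-e'),\qquad d=\int\chi\,y\,(\tau^{00}-e').
\ee
The integrals of $e'$ are quadratic forms in the $E_b$, whose coefficients are smooth functions of the differences $z_b-z_a$. So $\cE-E$ and $d$ are $O_*(\e^2)$. If each $z_b$ is moved by $\zeta_b=O_*(\e)$, then $d_a$ changes by $-\cE_a\zeta_a+O_*(\e^3)$. Moving $z_a$ by $d_a/\cE_a$, we obtain admissible curves with
\be\label{eq-balanced}
d_a=O_*(\e^3)\quad\text{for all }a.
\ee
We call such curves \emph{centers of mass}. By \eqref{eq-t00}, $z_a$ is then a weighted average of the centers $\mathbf c(B)$ in \eqref{eq-CS} over balls around body $a$, corrected for the interaction energy.

Let $\mu=\cE(1+|v|^2)$. We will see that this agrees with the formula in Theorem \ref{t-main} up to $O_*(\e^3)$. By \eqref{eq-balance} and \eqref{eq-crude}, $\dot E=O_*(\e^{\frac52})$, and so
\be\label{eq-mudot}
\dot\cE,\ \dot\mu=O_*(\e^{\frac52}).
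\ee

\begin{prop}\label{p-second}
After a further change of coordinates by $O_*(\e^{\frac32})$, supported where $\rho\sim1$, there are centers of mass $z_a$ such that on $\Lambda^{-1}\le\rho\le\Lambda$,
$$
U=U^1+O_*(\e\theta),\qquad\beta=\beta^1+O_*(\e R),\qquad\gamma=\delta+O_*(\e R).
$$
Here $U^1,\beta^1$ are given by \eqref{eq-model} with $\mu_a=\cE_a(1+|v_a|^2)$, and $u$ and $L\bb$ are slow functions of $t$.
\end{prop}
\begin{proof}
We first compute the moments of $\chi\sigma$. Let $(\ell,X)$ be $(1,y)$ or $(y^i,\,y^iy-\frac12|y|^2\p_i)$. In both cases $\p_jX_k+\p_kX_j=2\ell\delta_{jk}$. Hence
\be\label{eq-virial}
\frac d{dt}\int\chi X_j\tau^{0j}=\int\p_t(\chi X_j)\tau^{0j}+\int\chi\ell\,\tau^{jj}+\int\tau^{jk}X_j\p_k\chi .
\ee
By \eqref{eq-tau}, the integral on the left is $\lesssim\e R$. Up to errors $\lesssim\e\theta$, the first term on the right is $-v\cdot P$, hence $-\cE|v|^2$, if $\ell=1$, and it is $0$ if $\ell=y^i$. In the last term we may replace $\tau$ by $S_0$, by \eqref{eq-crude}. The part $S_0-S_0'$ contributes nothing, by \eqref{eq-kill} if $\ell=1$ and by parity if $\ell=y^i$. On the support of $\chi$, $\dv S_0'$ is a multiple of $\delta_z$, and $X$ vanishes at $z$. So $\int S_0'^{jk}\p_k(\chi X_j)=0$, that is,
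$$
\int S_0'^{jk}X_j\p_k\chi=\int\chi\ell\,e'.
$$
Combining these facts with \eqref{eq-center} and \eqref{eq-balanced}, we get
$$
\int\chi\sigma=\mu+\dot F_0+G_0,\qquad\int\chi y^i\sigma=\dot F_i+G_i,
$$
where $F_0,F_i\lesssim\e R$ and $G_0,G_i\lesssim\e\theta$.

Now let $\rho\sim1$. By \eqref{eq-sigma}, $\cR(\chi_0\sigma)\lesssim\e\theta$, and Lemma \ref{l-ret}(b) applies to $\chi_a\sigma$ with $M_2=\e\theta$. The function $s=\cR(\chi_\infty\sigma)$ is slow. From \eqref{eq-U}, \eqref{eq-dot}, \eqref{eq-mudot} and Lemma \ref{l-ret}(a),(c) we obtain
$$
U=\sum_a\frac{\mu_a}{r_a}+\p_t\psi+s+F,\qquad\psi=-\frac12\sum_a\mu_a\,n_a\cdot v_a,
$$
where $F=W(\e\theta)+\p_tW(\e R)$. The function $F$ is tame, because all the other terms are. In time $\Lambda^{-3}L$ the curves $c_a$ move by at most $\Lambda^{-2}$. So we can apply $\cI$ and $\cA$ at fixed $x$ on the set $(3\Lambda)^{-1}\le\rho\le3\Lambda$. By \eqref{eq-IA}, $\cI F=W(\e R)$ and $\cA F=W(\e\theta)$ there. By Lemma \ref{l-interp},
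$$
F=\p_t\cI F+O_*(\e\theta),\qquad\cI F=O_*(\e R).
$$
By Proposition \ref{p-first} and Lemma \ref{l-interp}, there are slow functions $s_i,s_{ij}$ with
$$
\beta^i=-4\sum_a\frac{\mu_av_a^i}{r_a}+s_i+O_*(\e R),\qquad\gamma_{ij}=\delta_{ij}+s_{ij}+O_*(\e R).
$$
Let
$$
\xi_0=\psi+\cI F+s_i(t,0)x^i,\qquad\xi_i=\frac12s_{ij}(t,0)x^j .
$$
Then $\xi=O_*(\e^{\frac32})$ and $\p_t\xi=O_*(\e R)$. Cut off $\xi$ outside $(2\Lambda)^{-1}\le\rho\le2\Lambda$, and pull back $g$ by $x^\mu\mapsto x^\mu-\xi^\mu$. This changes $\tilde h$ by $-\cD\xi+O_*(\e^{\frac52})$. Since $\nabla(n\cdot v)=(v-(n\cdot v)n)/r$, we have $-4\sum\mu_av_a/r_a-\nabla\psi=\beta^1$. Expanding the slow functions at $x=0$, we get the three estimates, with $u=s(t,0)$ and $\bb_i=(\p_is-\p_ts_i)(t,0)$.

The change of coordinates alters $\tau=T[\tilde h]$ by a term $O_*(\e^{\frac52})$ supported where $\rho\sim1$. So we restore \eqref{eq-balanced} by moving $z_a$ by $O_*(\e^{\frac32})$. Altogether $\mu_a$, $U^1$ and $\beta^1$ change by $O_*(\e^{\frac52})$, which does not affect the estimates or \eqref{eq-mudot}.
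\end{proof}

\vskip .3cm

\S{\bf 5.} It remains to evaluate the fluxes in \eqref{eq-balance}. In the spirit of \cite{TH}, we do not compute them directly but reduce them to point sources. Put $\gamma=\delta$ in \eqref{eq-EL}. The linear parts of $\Sigma$ and $J$ are then
$$
\sigma_1=\varrho+\frac1{4\pi}\p_t(\dv\beta-3\p_tU),\qquad
\bj=\frac1{16\pi}(\Delta\beta-\nabla\dv\beta+4\nabla\p_tU),
$$
where $\varrho=-\Delta U/4\pi$. Let $-f_i$ and $-S^{ij}$ be the quadratic parts of $J_i$ and $\Theta^{ij}$. Like $e$, they are quadratic expressions in $(U,\beta)$ with two derivatives in each term.

\begin{lma}\label{l-div}
For all smooth $U$ and $\beta$,
\begin{align}
\p_te+\dv f&=\varrho\,\p_tU-\dv(\varrho\beta+4U\bj),\label{eq-div1}\\
\p_tf_i+\p_kS^{ik}&=-\sigma_1\p_iU-\bj_k\p_i\beta^k-\p_k(\beta^k\bj_i).\label{eq-div2}
\end{align}
\end{lma}
\begin{proof}
The linear and quadratic parts of $\Pi$ are
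$$
\Pi^{(1)}_{ij}=-\frac12(\beta_{i,j}+\beta_{j,i})+(\dv\beta-2\p_tU)\delta_{ij},\qquad
\Pi^{(2)}_{ij}=4U\Pi^{(1)}_{ij}+2(\beta\cdot\nabla U)\delta_{ij}.
$$
We have $8\pi f_i=\p_j\Pi^{(2)}_{ij}-(\tr\Pi^{(1)})\p_iU$, $\p_j\Pi^{(1)}_{ij}=-8\pi\bj_i$ and $\tr\Pi^{(1)}=2\dv\beta-6\p_tU$. So
\begin{align*}
8\pi\dv(f+4U\bj)={}&4U_{,ij}(\Pi^{(1)}_{ij}+\beta_{i,j})+2\beta\cdot\nabla\Delta U-(\tr\Pi^{(1)})\Delta U\\
&+\nabla U\cdot(2\Delta\beta-32\pi\bj-\nabla\tr\Pi^{(1)})\\
={}&2\dv(\beta\Delta U)-2\p_tU\Delta U-2\nabla U\cdot\nabla\p_tU .
\end{align*}
This is \eqref{eq-div1}. The action is invariant under the flow of a compactly supported vector field $X^i(t,x)\p_i$. At $\gamma=\delta$ the corresponding variations of $U$, $\beta$, $\gamma_{ij}$ are $X\cdot\nabla U$, $\p_tX+[X,\beta]$ and $X_{i,j}+X_{j,i}$. Hence
$$
\p_tJ_i+\p_k\Theta^{ik}=\Sigma\,\p_iU+J_k\p_i\beta^k+\p_k(\beta^kJ_i).
$$
The quadratic part of this identity is \eqref{eq-div2}.
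\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We use the coordinates and curves of Proposition \ref{p-second}, and we now evaluate $e,f,S$ at $(U^1,\beta^1)$. This changes the integrals in \eqref{eq-center} by $O_*(\e^3)$, which is within the errors below.

\emph{Step 1. The fluxes.} On the support of $\nabla\chi$, $U=O_*(\e)$, while $\beta$, $D_tU$, $K$, $\Pi$ are $O_*(\e^{\frac32})$. Replacing $(U,\beta,\gamma)$ by $(U^1,\beta^1,\delta)$ changes $U$ by $O_*(\e\theta)$, and it changes $\gamma$ and the other four quantities by $O_*(\e R)$. So the nonlinear parts of $\Pi$ and $J$ equal $\Pi^{(2)}$ and $-f$ at $(U^1,\beta^1)$, up to $O_*(\e^2R)$.

Apart from those in $\p_t\Pi$, the nonlinear terms of $\Theta$ are of three kinds. They contain two factors $\nabla U$, or two factors from $\beta,D_tU,K,\Pi$, or at least two factors $\gamma-\delta$, possibly differentiated. The errors they cause are respectively of order $\e\cdot\e\theta$, $\e^{\frac32}\cdot\e R$ and $(\e R)^2$. All of these are $O_*(\e^2\theta)$, and so are the cubic terms. Together with \eqref{eq-crude}, this gives
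\be\label{eq-fine}
\begin{split}
&\tau^{00}=e+O_*(\e^{\frac52}),\qquad\tau^{0i}=f_i+O_*(\e^2R),\\
&\tau^{ij}=S^{ij}+\p_tO_*(\e^2R)+O_*(\e^2\theta).
\end{split}
\ee

Insert \eqref{eq-fine} in \eqref{eq-balance}. Since $\p_t\nabla\chi=O_*(1/L)$, the term $\p_tO_*(\e^2R)$ contributes $\frac d{dt}O_*(\e^2R)+O_*(\e^2\theta)$ to $\dot P$.

We claim that $e,f,S$ can then be replaced by $e',f',S'$ with an error $O_*(\e^{\frac72})$. The field of body $a$ is homogeneous of degree $-1$ in $y$, with coefficients depending on $t$. So each deleted term is homogeneous of degree $-4+k$, where $k$ is the number of time derivatives which fall on the coefficients. By \eqref{eq-kill}, only two kinds of terms can contribute: those of $yf$ with $k=1$, and those of $S$ with $k=2$. In $f$ a time derivative acts only on $U$. The terms of $S$ with two time derivatives do not contain $\beta$. So both kinds contain $\dot\mu$ or $\ddot\mu$, and the claim follows from \eqref{eq-mudot}.

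Let $p=P-\langle f',\chi\rangle$, where $\langle\ ,\ \rangle$ is the pairing in a slice. The distributions $e',f',S'$ satisfy identities like \eqref{eq-balance}, with additional terms coming from their divergences. Subtracting these identities from \eqref{eq-balance}, we get
\be\label{eq-three}
\begin{split}
\dot\cE&=-\langle\p_te'+\dv f',\chi\rangle+O_*(\e^2R),\\
\dot d&=p-\cE v-\langle\p_te'+\dv f',\chi y\rangle+O_*(\e^2R),\\
\frac d{dt}\big(p+O_*(\e^2R)\big)&=-\langle\p_tf'+\dv S',\chi\rangle+O_*(\e^2\theta).
\end{split}
\ee

\emph{Step 2. The point sources.} The field of one body is $U=\mu/r$, $\beta=-4\mu v/r+\frac12\mu\nabla(n\cdot v)$. For this field $\dv\beta=3\mu\,n\cdot v/r^2$, and
$$
\varrho=\mu\delta_z,\qquad\sigma_1=\mu\delta_z-\frac3{4\pi}\p_t\frac{\dot\mu}r,\qquad\bj=\mu v\delta_z+\frac1{4\pi}\nabla\frac{\dot\mu}r .
$$
Let $(\hat U,\hat\beta)$ be $(U^1,\beta^1)$ without the field of body $a$. On the support of $\chi$ it is smooth, with $\varrho=0$ and $\sigma_1,\bj=O_*(\e^{\frac52})$. Here we use \eqref{eq-mudot} and the fact that $u$ and $L\bb$ are slow. The bilinear forms of \eqref{eq-div1} and \eqref{eq-div2} remain valid when one argument is a distribution and the other is smooth. So they give the divergences in \eqref{eq-three}. The terms without $\delta_z$ contribute $O_*(\e^{\frac72})$, since their singularities are at most $r^{-2}$. Using \eqref{eq-balanced}, we obtain
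\begin{align}
\dot\cE&=-\mu\,\p_t\hat U+O_*(\e^2R),\label{eq-ode1}\\
p&=\cE v+\mu(\hat\beta+4\hat Uv)+O_*(\e^2R),\label{eq-ode2}\\
\frac d{dt}\big(p+O_*(\e^2R)\big)&=\mu\nabla\hat U+\mu v^k\nabla\hat\beta^k+O_*(\e^2\theta),\label{eq-ode3}
\end{align}
where the fields and their derivatives are evaluated at $x=z(t)$.

\emph{Step 3. The masses and the Lagrangian.} Let $\bar V=\sum_{b\ne a}\mu_b/r_{ab}$, and define
$$
m=\cE\Big(1-\frac12|v|^2+\bar V\Big).
$$
Then $m-\fm_a\lesssim\e^2$. By \eqref{eq-ode2} and \eqref{eq-ode3}, $\dot v=\nabla\hat U+O_*(\e^{\frac32})$. Also $\frac d{dt}\bar V=\p_t\hat U+v\cdot\nabla\hat U+O_*(\e^2)$. So \eqref{eq-ode1} gives $\dot m=O_*(\e^2R)=O_*(\e\theta/L)$. Since $\bar V=V_a+O_*(\e^2)$, we have, up to $O_*(\e^3)$,
$$
\cE=m\Big(1+\frac12|v|^2-V_a\Big),\qquad\mu=m\Big(1+\frac32|v|^2-V_a\Big).
$$
On the other hand, differentiating \eqref{eq-L} we find
\begin{align*}
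\frac{\p\cL}{\p v_a}={}&m_a\Big(1+\frac12|v_a|^2+3V_a\Big)v_a+m_a\hat\beta+O_*(\e^{\frac72}),\\
\frac{\p\cL}{\p z_a}={}&-\sum_{b\ne a}\frac{m_am_b}{r_{ab}^2}n_{ab}\Big(1+\frac32|v_a|^2+\frac32|v_b|^2-V_a-V_b\Big)\\
&+m_av_a^k\nabla\hat\beta^k+O_*(\e^4).
\end{align*}
Since $\hat U=V_a+O_*(\e^{\frac32})$, the right side of \eqref{eq-ode2} is $\p\cL/\p v_a+O_*(\e^2R)$. The right side of \eqref{eq-ode3} is $\p\cL/\p z_a+m_a\bb+O_*(\e^2\theta)$. So there is $\phi_a=O_*(\e R)$ with
$$
\frac d{dt}\Big(\frac{\p\cL}{\p v_a}+m_a\phi_a\Big)=\frac{\p\cL}{\p z_a}+m_a\bb+O_*(\e^2\theta).
$$

Finally, replace $z_a$ by $z_a+\cI\phi_a$, keeping $m_a$. This moves $z_a$ by $O_*(\theta)$, and by \eqref{eq-IA} it adds $\phi_a-\cA\phi_a$ to $v_a$. So $\p\cL/\p z_a$ changes by $O_*(\e^2\theta)$, and $\p\cL/\p v_a$ changes by $m_a(\phi_a-\cA\phi_a)+O_*(\e^2\theta)$. Since $\frac d{dt}(m_a\cA\phi_a)=O_*(\e^2R/L)=O_*(\e^2\theta)$, the new curves satisfy \eqref{eq-EIH}. The fields \eqref{eq-model} change by $O_*(\e\theta)$, so (b) follows from Proposition \ref{p-second}.
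\end{proof}

\vskip .3cm

\S{\bf 6.} Over one orbit the relativistic terms displace a body by about $\e$, which is less than the radius of its tube. Over many orbits they accumulate, and they can then be read off from the tubes themselves.

\begin{cor}\label{c-peri}
In Theorem \ref{t-main}, suppose that $N=2$, $\fm_1,\fm_2>0$, and $[0,T\e^{-\frac32}]\subset I'$ for a fixed $T>0$. Let $M=m_1+m_2$. Then the osculating Kepler orbit of $z_1-z_2$ at $t=0$ is an ellipse, say with semi-major axis $A$ and eccentricity $e_0$. Let $\mathcal C_t$ be this ellipse rotated in its plane about the origin, in the direction of motion, by the angle
$$
\frac{3M(0)^{\frac32}}{A^{\frac52}(1-e_0^2)}\,t .
$$
As $\e\to0$, the osculating ellipse at time $t$ is within $o(1)$ of $\mathcal C_t$, uniformly for $0\le t\le T\e^{-\frac32}$. In particular, the distance from $c_1(t)-c_2(t)$ to $\mathcal C_t$ is $o(1)$.
\end{cor}
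\begin{proof}
Let $Z=(m_1z_1+m_2z_2)/M$ and $\bar v=(m_1v_1+m_2v_2)/M$. By Theorem \ref{t-main}(a), $\dot Z-\bar v\lesssim\theta/L$ and $\frac d{dt}\bar v\lesssim\e^2$. Since $Z$ is bounded, integration over intervals of length $1/\e$ gives $\bar v\lesssim\e$. The term $\bb$ cancels in the relative acceleration, up to $o(\e^2)$. So $z=z_1-z_2$ satisfies the relative equation of \eqref{eq-L} in the frame $\bar v=0$, with an error $o(\e^2)$. In the time variable $t/L$, this is Kepler's equation with a perturbation of order $\e$ and an error $o(\e)$. The masses change by a factor $1+o(\e)$ in unit time.

We have $1-o(1)\le|z|\le2\Lambda+o(1)$ on an interval whose length in this variable tends to infinity. By continuous dependence, the osculating orbits are therefore ellipses in a fixed compact family. They are determined by the vector $M^{-\frac12}z\times\dot z$ and the eccentricity vector. The first order effect of the perturbation over one revolution was computed by Robertson \cite{Ro}, see also \cite[\S106]{LL}. The first vector is unchanged, and the second is rotated about it by the angle $6\pi M/(A(1-e_0^2))$, with the current values of $M$, $A$, $e_0$. The remaining error is $o(\e)$ for each revolution. One revolution takes time $(2\pi+o(1))A^{\frac32}M^{-\frac12}$, and there are $O(1/\e)$ of them. Summing, we get the result.
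\end{proof}

\vskip .3cm

{\bf Example}: Kerr black holes of mass $\e$ satisfy the assumptions of Theorem \ref{t-main} with $N=1$. Since (iii) allows masses of either sign, there is also an explicit family with two accelerating bodies, due to Bonnor-Swaminarayan \cite{BS}. Let $(s,\varphi,\zeta)$ be cylindrical coordinates on $\R^3$, and let $\Psi(s,\zeta)$ be harmonic. The Weyl metric
$$
-e^{-2\Psi}d\bar t^{\,2}+e^{2\Psi}\big(e^{2\nu}(ds^2+d\zeta^2)+s^2d\varphi^2\big),
$$
with $\nu_s=s(\Psi_s^2-\Psi_\zeta^2)$ and $\nu_\zeta=2s\Psi_s\Psi_\zeta$, is Ricci flat. It is smooth across those parts of the axis where $\Psi$ is smooth and $\nu=0$. With $\zeta'=\zeta+\frac1{2\e}$, the potential
$$
\Psi_0=-\frac12\log\Big(\e\zeta'+\e\sqrt{s^2+\zeta'^2}\Big)
$$
and the corresponding $\nu_0$ give Minkowski space, in a frame with acceleration $\e$. Let $r_\pm$ be the distance to the point $\zeta=\pm1$ of the axis, and let
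$$
\Psi=\Psi_0+\frac{q_+}{r_+}+\frac{q_-}{r_-},\qquad q_\pm=\frac{\pm4\e}{1\mp2\e}.
$$
The jump of $\nu$ along the axis at $\zeta=\pm1$ is a multiple of $\p_\zeta(\Psi-q_\pm/r_\pm)$ at that point, and this is zero by the choice of $q_\pm$. So we can take $\nu=0$ on all three parts of the axis. Integrating from the axis, we get $\nu-\nu_0=O_*(\e^2(1+\rho^{-2}))$. Now use the inertial coordinates of the flat metric given by $\Psi_0$. For any fixed $T$, assumptions (i)--(iii) hold on $|t|\le TL$ for every $\alpha$, if $\Lambda$ is large, with $c_\pm(t)=(0,0,\pm1+\frac12\e t^2)$.

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, {\sl The dynamics of general relativity}, in: Gravitation: an introduction to current research, Wiley, 1962, 227--265.

\bibitem{BD} L. Blanchet and T. Damour, {\sl Post-Newtonian generation of gravitational waves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 50} (1989), 377--408.

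\bibitem{BS} W. B. Bonnor and N. S. Swaminarayan, {\sl An exact solution for uniformly accelerated particles in general relativity}, Z. Phys. {\bf 177} (1964), 240--256.

\bibitem{CM} C. Cederbaum and J. Metzger, {\sl Geometrically defined asymptotic coordinates in general relativity}, arXiv:2604.07168.

\bibitem{CN} C. Cederbaum and C. Nerz, {\sl Explicit Riemannian manifolds with unexpectedly behaving center of mass}, Ann. Henri Poincar\'e {\bf 16} (2015), 1609--1631.

\bibitem{CSak} C. Cederbaum and A. Sakovich, {\sl On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in general relativity}, Calc. Var. Partial Differential Equations {\bf 60} (2021), no. 214.

\bibitem{CT} P.-Y. Chan and L.-F. Tam, {\sl A note on center of mass}, Comm. Anal. Geom. {\bf 24} (2016), 471--486.

\bibitem{CS} J. Corvino and R. Schoen, {\sl On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. {\bf 73} (2006), 185--217.

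\bibitem{Da} T. Damour, {\sl The problem of motion in Newtonian and Einsteinian gravity}, in: Three hundred years of gravitation, Cambridge Univ. Press, 1987, 128--198.

\bibitem{DE} P. D. D'Eath, {\sl Interaction of two black holes in the slow-motion limit}, Phys. Rev. D {\bf 12} (1975), 2183--2199.

\bibitem{EG} J. Ehlers and R. Geroch, {\sl Equation of motion of small bodies in relativity}, Ann. Physics {\bf 309} (2004), 232--236.

\bibitem{EIH} A. Einstein, L. Infeld and B. Hoffmann, {\sl The gravitational equations and the problem of motion}, Ann. of Math. {\bf 39} (1938), 65--100.

\bibitem{FI} T. Futamase and Y. Itoh, {\sl The post-Newtonian approximation for relativistic compact binaries}, Living Rev. Relativity {\bf 10} (2007), no. 2.

\bibitem{GW} S. E. Gralla and R. M. Wald, {\sl A rigorous derivation of gravitational self-force}, Classical Quantum Gravity {\bf 25} (2008), 205009.

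\bibitem{Hi} P. Hintz, {\sl Gluing small black holes along timelike geodesics I--III}, arXiv preprints, 2023--2024.

\bibitem{Hu} L.-H. Huang, {\sl On the center of mass of isolated systems with general asymptotics}, Classical Quantum Gravity {\bf 26} (2009), 015012.

\bibitem{HY} G. Huisken and S.-T. Yau, {\sl Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. {\bf 124} (1996), 281--311.

\bibitem{KT} M. K.-H. Kiessling and A. S. Tahvildar-Zadeh, {\sl The Einstein-Infeld-Hoffmann legacy in mathematical relativity. Part I}, arXiv:1906.00308.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\sl The classical theory of fields}, 4th ed., Pergamon, 1975.

\bibitem{Ol} T. A. Oliynyk, {\sl Post-Newtonian expansions for perfect fluids}, Comm. Math. Phys. {\bf 288} (2009), 847--886.

\bibitem{RF} \'E. Racine and \'E. \'E. Flanagan, {\sl Post-1-Newtonian equations of motion for systems of arbitrarily structured bodies}, Phys. Rev. D {\bf 71} (2005), 044010; arXiv:gr-qc/0404101.

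\bibitem{Re} A. D. Rendall, {\sl The Newtonian limit for asymptotically flat solutions of the Vlasov-Einstein system}, Comm. Math. Phys. {\bf 163} (1994), 89--112.

\bibitem{Ro} H. P. Robertson, {\sl Note on the preceding paper: the two body problem in general relativity}, Ann. of Math. {\bf 39} (1938), 101--104.

\bibitem{St} D. M. A. Stuart, {\sl Geodesics and the Einstein nonlinear wave system}, J. Math. Pures Appl. {\bf 83} (2004), 541--587.

\bibitem{TH} K. S. Thorne and J. B. Hartle, {\sl Laws of motion and precession for black holes and other bodies}, Phys. Rev. D {\bf 31} (1985), 1815--1837.

\bibitem{Ya} S. Yang, {\sl On the geodesic hypothesis in general relativity}, Comm. Math. Phys. {\bf 325} (2014), 997--1062.

\end{thebibliography}

\end{document}
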